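# Coupled hook walks and fast exact sampling of permutations with a prescribed longest increasing subsequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sample an exactly uniform permutation of length $n$ with longest increasing subsequence of length $k$ in expected time $O(n^{3/2}\log n)$, for every $k$. The best previous bound was $\tilde O(n^2k^4)$, which is $\tilde O(n^6)$ in the worst case. For $k\ge 10\sqrt n$ our time is $\tilde O(n)$, which is optimal up to logarithms. For every $k$, the Robinson–Schensted tableaux of the permutation can be sampled in time $O(n\log^2 n)$. The main tool is a coupling of hook walks. It shows that a down–up chain on Young diagrams mixes in $O(n\log n)$ steps under arbitrary upper and lower bounds on the row lengths.

## 1. Introduction

Let $\mathrm{LIS}(\pi)$ be the length of the longest increasing subsequence of $\pi\in S_n$, and put
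$$\Omega_{n,k}=\{\pi:\mathrm{LIS}(\pi)=k\},\qquad \Omega_{n,\le k}=\{\pi:\mathrm{LIS}(\pi)\le k\}.$$
The first set is a sphere in the Ulam metric. The second consists of the permutations avoiding $12\cdots(k+1)$. We want exactly uniform samples from these sets.

Running times are expected times on a word RAM with $\Theta(\log n)$-bit words and unbiased random words. The notation $\tilde O$ hides powers of $\log n$.

### Previous results

Clifford and Clifford [CC] gave the first polynomial-time sampler, and their bounds are the best I know of. They sample the Robinson–Schensted shape by computing determinants, in time $\tilde O(n^2k^4)$. For $k\ge\eta n/\log n$ they give a rejection sampler with time $O(n^{1+2/\eta}\log\log n)$. We use the following results of theirs.

* **(C1)** Fix $\eta>0$. For $k\ge\eta n$, the ratio $|\Omega_{n,k}|\big/\big(\binom nk^2(n-k)!\big)$ is bounded below by a positive constant, and $\Omega_{n,k}$ can be sampled in time $O(n\log\log n)$.
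* **(C2)** For $k\ge4\sqrt n$, the set $\Omega_{n,\le k}$ can be sampled in time $O(n\log\log n)$.
* **(C3)** The *leftmost* longest increasing subsequence, whose list of positions is lexicographically least, can be found in time $O(n\log\log n)$.

### New results

**Theorem 1.** The uniform distributions on $\Omega_{n,k}$ and $\Omega_{n,\le k}$ can be sampled exactly

* (a) in time $O(nk\log n+n\log^2n)$ for every $k$;
* (b) in time $\tilde O(n)$ for every $k\ge10\sqrt n$.

In particular, time $O(n^{3/2}\log n)$ suffices for all $1\le k\le n$.

**Theorem 2.** For every $k$, the pair of Robinson–Schensted tableaux of a uniform element of $\Omega_{n,k}$, or of $\Omega_{n,\le k}$, can be sampled exactly in time $O(n\log^2n)$.

| Task | [CC] | This paper |
|---|---|---|
| $\Omega_{n,k}$, worst case over $k$ | $\tilde O(n^6)$ | $O(n^{3/2}\log n)$ |
| $\Omega_{n,k}$, worst case over $k\ge10\sqrt n$ | $\tilde O(n^6)$ | $\tilde O(n)$ |
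| $\Omega_{n,\le k}$, worst case over $k$ | $\tilde O(n^4)$ | $O(n^{3/2}\log n)$ |
| Shape and tableaux | $\tilde O(n^2k^4)$ | $O(n\log^2n)$ |

Theorem 2 comes from a more general result. Let $f^\lambda$ be the number of standard tableaux of shape $\lambda$. Fix Young diagrams $\alpha\subseteq\beta$ with $|\alpha|<n\le|\beta|$, and put
$$m=n-|\alpha|,\qquad \mathcal Y_s=\{\lambda:\alpha\subseteq\lambda\subseteq\beta,\ |\lambda|=s\}.$$
Let $M(\lambda)\propto(f^\lambda)^2$ be Plancherel measure conditioned on $\mathcal Y_n$.

Let $K$ be the following chain on $\mathcal Y_n$. From $\lambda$, choose $\rho\in\mathcal Y_{n-1}$ with $\rho\subset\lambda$, with probability proportional to $f^\rho$. Then choose $\nu\in\mathcal Y_n$ with $\nu\supset\rho$, with probability proportional to $f^\nu$.

**Theorem 3.** The stationary law of $K$ is $\widetilde M\propto\zeta M$, for an explicit function $\zeta$ with $m/n\le\zeta\le1$. For all $\alpha,\beta$ and every starting state $\lambda$,
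$$\|K^t(\lambda,\cdot)-\widetilde M\|_{TV}\le m\,e^{-t/n}.$$
Moreover, $M$ itself can be sampled exactly in time $O(n^3m^{-1}\log^2n)$.

Thus one can sample permutations in polynomial time under simultaneous bounds on any number of rows and columns of their shape. For example, one can prescribe both the longest increasing and the longest decreasing subsequence length. The order $n\log n$ of the mixing time is already necessary for the unconstrained chain [F].

I do not obtain near-linear time for the permutation itself throughout the range $k<10\sqrt n$. The only remaining cost there is one deterministic inverse Robinson–Schensted computation. The known general algorithms for that correspondence take time $n^{3/2}$ up to logarithms; see [T].

### Sources of ideas

The hook walks are due to Greene, Nijenhuis and Wilf [GNW1, GNW2]. Li [L] recently coupled down–up chains with fixed first row, under a different relation, to prove that $|\Omega_{n,k}|$ is log-concave in $k$. That argument does not bound mixing times.

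We obtain exact samples from our coupling through a bounding chain [H] and read-once coupling from the past [MG, W]. Section 4 uses a device of Karp and Luby [KL]. Section 5 builds on the planted subsequence of [CC].

## 2. Hook walks

A diagram is a set of cells (row, column) that is closed under moving up or left. The Robinson–Schensted correspondence is a bijection between $S_n$ and pairs of standard tableaux of a common shape $\lambda$. The first row and first column of $\lambda$ give the lengths of the longest increasing and longest decreasing subsequences [S].

The *inner walk* of $\lambda$ starts at a uniform cell of $\lambda$. It repeatedly jumps to a uniform cell of $\lambda$ that lies to its right in the same row or below it in the same column. It stops when there is no such cell. By [GNW1], it ends at the removable cell $x$ with probability
$$f^{\lambda-x}/f^\lambda. \tag{1}$$

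The *outer walk* of $\lambda$ starts at any fixed cell lying strictly below all rows and strictly right of all columns of $\lambda$. It repeatedly jumps to a uniform cell outside $\lambda$ that lies to its left in the same row or above it in the same column. By [GNW2], it ends at the addable cell $x$ with probability
$$\frac{f^{\lambda+x}}{(|\lambda|+1)f^\lambda}. \tag{2}$$

All our walks lie in an $n\times(n+1)$ rectangle. We store the row and column lengths, with a partial-sum tree for choosing a uniform cell.

**Lemma 4.** From any cell, either walk finishes in expected time $O(\log n)$.

*Proof.* Suppose $a$ cells are available in the current row and $l$ in the current column. Put $\Phi=(a+1)(l+1)$. After a horizontal jump, $a+1$ is replaced by a uniform element of $\{1,\dots,a\}$, and $l$ does not increase. Vertical jumps are symmetric. So each jump at least halves $\Phi$ in expectation. Since $1\le\Phi\le(n+1)^2$, the probability of at least $t$ jumps is at most $(n+1)^22^{-t}$. Each jump takes expected constant time. ∎

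By (1), repeatedly removing the end cell of an inner walk produces a uniform standard tableau of a given shape. This takes time $O(n\log n)$.

## 3. Proof of Theorem 3

We may assume that $\beta$ lies in the $n\times n$ square. All outer walks start at $(n,\beta_1+1)$. This is a valid start for every diagram inside $\beta$ with fewer than $n$ cells.

### 3.1 Extending the chain to smaller diagrams

For $\mu\in\mathcal Y_s$ with $|\alpha|\le s\le n$, a *step* consists of two moves.

* **Down.** A trial *passes* with probability $1-s/n$. Otherwise it runs an inner walk, and it *fails* if the walk ends in $\alpha$. Take the first trial that does not fail. If it passed, do nothing. Otherwise remove the end cell.
* **Up.** A trial runs an outer walk, and it *fails* if the walk ends outside $\beta$. Add the end cell of the first trial that does not fail.

An inner walk that starts outside $\alpha$ ends outside $\alpha$. So a Down trial avoids failure with probability at least $m/n$.

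After Down the diagram has fewer than $n$ cells, so it has an addable cell in $\beta$. Adding a cell does not decrease $f$, so by (2) an Up trial avoids failure with probability at least $1/n$.

On $\mathcal Y_n$ there are no passes, and by (1) and (2) a step has kernel $K$. From $\mathcal Y_s$, the size increases by one if Down passes and is unchanged otherwise. The increase has probability at least $(n-s)/n$.

The kernel $K$ is two steps of the random walk on the bipartite inclusion graph between $\mathcal Y_n$ and $\mathcal Y_{n-1}$, with edge weights $f^\lambda f^\rho$. It is therefore reversible with respect to
$$\widetilde M(\lambda)\propto(f^\lambda)^2\zeta(\lambda),\qquad \zeta(\lambda)=\sum_{\rho\in\mathcal Y_{n-1},\ \rho\subset\lambda}\frac{f^\rho}{f^\lambda}.$$
Here $\zeta(\lambda)\in[m/n,1]$ is the probability that a Down trial does not fail.

### 3.2 The coupling

**Lemma 5.** Let $\mu\in\mathcal Y_s$ and $\lambda\in\mathcal Y_n$ with $\mu\subseteq\lambda$. Their steps can be coupled so that the inclusion is preserved.

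*Proof.* For each move we couple a single trial. We then run independent copies of the coupled trial, and each diagram uses its own first non-failure. This gives the correct marginals.

*Down.* Run the inner walk of $\lambda$. If it starts outside $\mu$, which has probability $1-s/n$, then $\mu$ passes. Otherwise the walk of $\mu$ starts at the same cell and copies each jump that lands in $\mu$. When the walk of $\lambda$ first jumps out of $\mu$, the walk of $\mu$ continues independently from its current cell. A uniform choice conditioned to lie in a subset is uniform on that subset, so this is a correct trial for $\mu$.

If the walk of $\lambda$ ends in $\mu$, then it stayed in $\mu$ throughout, and the two walks coincide. Since $\alpha\subseteq\mu$, every failure for $\lambda$ is a failure for $\mu$. Let $x$ be the cell removed at the first non-failure for $\lambda$. If $x\in\mu$, then $\mu$ also removes $x$. If $x\notin\mu$, then already $\mu\subseteq\lambda-x$. The inclusion is preserved in both cases.

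*Up.* Now write $\mu\subseteq\lambda$ for the diagrams after Down. Run the outer walk of $\mu$. The walk of $\lambda$ copies each jump that lands outside $\lambda$. When the walk of $\mu$ first jumps into $\lambda$, the walk of $\lambda$ continues independently from its current cell. As before, this is a correct trial for $\lambda$.

If the walk of $\mu$ ends outside $\lambda$, the two walks coincide. Since $\lambda\subseteq\beta$, every failure for $\mu$ is a failure for $\lambda$. Let $x$ be the cell added at the first non-failure for $\mu$. Either $x\in\lambda$ already, or $\lambda$ also adds $x$. ∎

Run the coupled steps from $\mu_0=\alpha$ and any $\lambda_0\in\mathcal Y_n$. The process $(\mu_t)$ is a Markov chain whose law does not depend on $\lambda_0$. Its deficit $D_t=n-|\mu_t|$ satisfies $\mathbf E D_{t+1}\le(1-1/n)\mathbf E D_t$. Hence
$$\mathbf P(D_t>0)\le me^{-t/n}.\tag{3}$$

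When $D_t=0$ we have $\lambda_t=\mu_t$. So $K^t(\lambda_0,\nu)\ge\mathbf P(\mu_t=\nu)$ for all $\lambda_0,\nu\in\mathcal Y_n$. Thus all rows of $K^t$, and hence also $\widetilde M$, dominate one measure of mass at least $1-me^{-t/n}$. This proves the mixing bound.

### 3.3 Exact sampling

Put $\tau=\lceil n\ln(2m)\rceil$. A *block* resets $\mu$ to $\alpha$, keeps the current $\lambda$, and runs $\tau$ coupled steps. It *coalesces* if $|\mu_\tau|=n$.

A block coalesces with some probability $p\ge1/2$, by (3). Neither $p$ nor the law $\gamma$ of the final state given coalescence depends on the starting state. Let $R$ be the kernel of a block conditioned not to coalesce (any kernel if $p=1$). Then
$$K^\tau(\lambda,\cdot)=p\gamma+(1-p)R(\lambda,\cdot).$$
Stationarity gives $\widetilde M=p\gamma+(1-p)\widetilde MR$. Iterating,
$$\widetilde M=\sum_{j\ge0}p(1-p)^j\,\gamma R^j.\tag{4}$$

The sampler is as follows.

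1. Start anywhere in $\mathcal Y_n$ and run blocks until two have coalesced. Let $\lambda$ be the state at the *start* of the second coalescing block.
2. Run Down trials on $\lambda$ until one does not fail. If that trial *started* outside $\alpha$, output $\lambda$. Otherwise return to step 1.

In step 1, the probability that exactly $j$ blocks lie between the two coalescing ones and that the result is $\lambda$ equals $(1-p)^j(\gamma R^j)(\lambda)\,p$. By (4), the result has law $\widetilde M$.

A trial starts outside $\alpha$ with probability $m/n$, and such a trial never fails. So step 2 accepts with probability $(m/n)/\zeta(\lambda)\ge m/n$. This cancels the factor $\zeta$, and the output has law $M$.

Step 1 uses at most four blocks in expectation. The whole algorithm therefore uses
$$O\big((n/m)\,n\log n\big)\tag{5}$$
coupled steps in expectation. From any state, a coupled step needs $O(n)$ walks in expectation. Lemma 4 now completes the proof of Theorem 3. ∎

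## 4. Proofs of Theorems 2 and 1(a)

Let $\beta$ be the rectangle with $n$ rows and $k$ columns. Take $\alpha=\varnothing$ for $\Omega_{n,\le k}$, and take $\alpha$ to be a single row of length $k$ for $\Omega_{n,k}$. When $k$ is small, most Up trials fail. We show how to skip the failures.

**Lemma 6.** For this $\beta$, the coupled Up move can be performed in expected time $O(\log n)$.

*Proof.* The outer walk of $\mu$ starts at $(n,k+1)$. It fails exactly when it never leaves column $k+1$. From the cell $(r,k+1)$ it leaves the column with probability
$$c_r=\frac{k-\mu_r}{k-\mu_r+r-1},$$
where $0/0$ means $0$. Otherwise it jumps to a uniform row in $\{1,\dots,r-1\}$, or stops if $r=1$.

A walk that makes only these vertical jumps visits the rows $r<n$ independently, with probabilities $1/r$. Indeed, whatever happened earlier, its first position in $\{1,\dots,r\}$ is uniform.

Put $p_n=c_n$ and $p_r=c_r/r$ for $r<n$. The walk therefore leaves the column from row $r$ with probability
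$$p_r\prod_{s>r}(1-p_s).\tag{6}$$
We need to sample $r$ with probability proportional to (6).

Each nonzero $p_r$ is at least $n^{-2}$, so $v_r=\lceil n^2p_r\rceil/n^2$ lies in $[p_r,2p_r]$. Keep the integers $n^2v_r$ in a partial-sum tree. Adding or removing a cell changes only one of them. Let $V=\sum_r v_r$. An ordinary trial succeeds with probability
$$1-\prod_r(1-p_r)\ge1-e^{-V/2}.$$

If $V\ge1$, use ordinary trials. If $V<1$, repeat the following until it accepts.

1. Choose $r$ with probability $v_r/V$, and keep it with probability $p_r/v_r$.
2. If $r$ is kept, run an independent ordinary walk. Accept $r$ unless this walk leaves the column from a row with index greater than $r$.

One attempt accepts $r$ with probability (6) divided by $V$. Its total acceptance probability is at least $(1-e^{-V/2})/V\ge1-e^{-1/2}$. In both cases we obtain $r$ in expected time $O(\log n)$.

Now simulate the first trial of Lemma 5 that does not fail for $\mu$. All earlier trials fail for both diagrams and can be omitted. In this trial both walks reach $(r,k+1)$, and the walk of $\mu$ then jumps to a uniform available cell of row $r$. Treat that jump and all later ones as in Lemma 5. If the trial fails for $\lambda$, give $\lambda$ an independent Up move by the method just described. ∎

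*Proof of Theorem 2.* First consider $\Omega_{n,\le k}$ for any $k$, or $\Omega_{n,k}$ with $k\le n/2$. Then $m\ge n/2$, so a Down move needs at most two trials in expectation. By Lemmas 4 and 6, a coupled step costs $O(\log n)$. Resetting $\mu$ and saving $\lambda$ cost $O(n)$ per block. By (5), we obtain $\lambda\sim M$ in time $O(n\log^2n)$. Two independent uniform tableaux of shape $\lambda$ then form a uniform admissible pair.

For $\Omega_{n,k}$ with $k>n/2$, grow a Plancherel diagram with $n-k$ cells using (2), and draw two uniform tableaux of that shape. Above each, place an independent uniform $k$-subset of $\{1,\dots,n\}$ as an increasing first row. Relabel the other entries in order by the complementary set. Accept if both results are standard.

Every admissible pair is proposed with probability $1/\big(\binom nk^2(n-k)!\big)$. So the output is uniform, and by (C1) the expected number of attempts is $O(1)$. Each attempt costs $O(n\log n)$. ∎

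*Proof of Theorem 1(a).* Transpose the two tableaux, so that they have at most $k$ rows. Inverse Robinson–Schensted then makes $n$ reverse insertions, each with at most $k$ binary searches. The result is uniform among permutations whose longest decreasing subsequence has length $k$ (respectively, at most $k$). Output it in reverse order. ∎

## 5. Proof of Theorem 1(b)

By (C2) it suffices to treat $\Omega_{n,k}$. Put $m=n-k$. By (C1) we may assume $k\le n/3$, and we may assume that $n$ is large. Thus
$$2k\le m\le k^2/100.$$
Below, $c$ and $C$ denote positive absolute constants, which may change from line to line.

The sampler of [CC] plants an increasing subsequence and accepts if it is the leftmost longest one. For $k$ near $10\sqrt n$ this almost never succeeds. However, the obstructions are local, so we can remove them recursively before generating most of the points.

### 5.1 A Poisson model

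Let $X_0,\dots,X_k,Y_0,\dots,Y_k$ be independent exponential variables of mean one. Put $S=\sum X_i$ and $T=\sum Y_j$. Divide $[0,S]\times[0,T]$ into columns of widths $X_i$ and rows of heights $Y_j$. In this section, cell $(i,j)$ is the intersection of column $i$ and row $j$. The *spine* consists of the points
$$s_t=(X_0+\dots+X_{t-1},\ Y_0+\dots+Y_{t-1}),\qquad1\le t\le k.$$
Add a Poisson process of *free points* in the rectangle, with intensity
$$z=\frac m{k^2-4m}\le\frac1{96}.$$

Write $\mathbf P$ for this law, $N$ for the number of free points, and $\theta=zST$. Together the points define a permutation. Let $G$ be the event that the spine is its leftmost longest increasing subsequence.

After rescaling to the unit square, the spine coordinates are two independent sets of uniform order statistics, independent of $(S,T)$. So, given $S$, $T$ and $N=j$, we see a uniform choice among the $\binom{k+j}k^2j!$ permutations with a marked increasing $k$-subsequence. Given also $G$, the permutation is uniform on $\Omega_{k+j,k}$. Moreover,
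$$A_j:=\mathbf P(G\mid S,T,N=j)=\frac{|\Omega_{k+j,k}|\;k!^2\,j!}{(k+j)!^2}.\tag{7}$$
Deleting a free point preserves $G$, so $A_j$ is nonincreasing in $j$.

Let $I=\{a,\dots,a+\ell-1\}\subseteq\{0,\dots,k\}$ be an interval. Its *box* is the union of the cells $(i,j)$ with $i,j\in I$. The box has $\ell-1$ spine points in its interior. Call $I$ *bad* if its box contains an increasing sequence of free points that either

* has $\ell$ terms, or
* has $\ell-1\ge1$ terms and begins in column $a$.

**Lemma 7.** The event $G$ holds if and only if no interval is bad. An interval with $\ell$ elements is bad with probability at most $(16z)^{\max(1,\ell-1)}$.

*Proof.* Suppose $I$ is bad. Replace the spine points inside its box by the free sequence. This gives an increasing sequence that is longer than the spine, or equally long and lexicographically earlier.

Conversely, suppose no interval is bad. Take an increasing sequence of length at least $k$ other than the spine. Its spine points cut $\{0,\dots,k\}$ into intervals, and its free points lie in the boxes of these intervals. An interval with $\ell$ elements contributes at most $\ell-1$ free points. So the length is exactly $k$, and each interval contributes exactly $\ell-1$. In the first interval with $\ell\ge2$, the first free point is not in column $a$, so it lies to the right of $s_{a+1}$. Hence the spine is lexicographically earlier.

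For the probability bound, put $r=\max(1,\ell-1)$. The sides of the box are independent $\mathrm{Gamma}(\ell)$ variables. So the expected number of increasing $r$-term sequences of free points in it is
$$\frac{z^r}{r!^2}\left(\frac{(\ell+r-1)!}{(\ell-1)!}\right)^2=z^r\binom{\ell+r-1}{r}^2\le(16z)^r.\qquad∎$$

We can realise the points in cell $(i,j)$ as a translate of the restriction to $[0,X_i]\times[0,Y_j]$ of an independent Poisson process $\Pi_{ij}$ on the quadrant. Increasing $X_i$ or $Y_j$, or adding points to $\Pi_{ij}$, then only adds free points and preserves all existing order relations. So badness is an increasing event in these independent variables. The Harris inequality, for independent real variables and Poisson processes (see [LP, Chapter 20]), gives
$$\mathbf P(B\mid D)\le\mathbf P(B)\qquad\text{for $B$ increasing and $D$ decreasing.}\tag{8}$$

Put $w=\lceil2\log_2n\rceil$. Let $G_w$ be the event that no interval with at most $w$ elements is bad. It depends only on the $X_i$, the $Y_j$, and the points in the *band* of cells with $|i-j|<w$. By (8) and Lemma 7,
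$$\mathbf P(G^c\mid G_w)\le(k+1)\sum_{\ell>w}6^{-(\ell-1)}\le n^{-3}.\tag{9}$$

### 5.2 Sampling the band

For now we count operations on real numbers at unit cost. Section 5.5 removes this assumption.

**Lemma 8.** The variables $X_i,Y_j$ and the points in the band can be sampled from $\mathbf P(\cdot\mid G_w)$ in time $\tilde O(k^{1+\delta})$, where $\delta\le\min(1/2,Cz)$.

*Proof.* For an interval $I$, we sample the widths, heights and band points of its box, conditioned on having no bad subinterval with at most $w$ elements.

If $|I|=1$, use plain rejection. Otherwise:

1. Split $I$ into two nearly equal halves and sample them recursively and independently.
2. Put fresh Poisson points in the band cells $(i,j)$ with $i$ and $j$ in different halves.
3. Check the subintervals with at most $w$ elements that meet both halves. If one is bad, discard everything in this call and repeat it.

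This is rejection sampling, so its output has the required law.

The configuration checked in step 3 has law $\mathbf P$ conditioned on a decreasing event. By (8) and Lemma 7, it is rejected with probability at most
$$\varepsilon:=\sum_{\ell\ge2}(\ell-1)(16z)^{\ell-1}=\frac{16z}{(1-16z)^2}\le\frac6{25}.$$

Steps 2 and 3 involve $O(w^2)$ cells near the cut. By (8), every fixed moment of the number of points in these cells is polylogarithmic in $n$. Checking the intervals by dynamic programming therefore takes expected time $\tilde O(1)$. We keep the data in place and charge its deletion to its creation.

The expected time $t(L)$ for an interval with $L$ elements thus satisfies
$$t(L)\le\frac{t(\lfloor L/2\rfloor)+t(\lceil L/2\rceil)+\tilde O(1)}{1-\varepsilon}.$$
This gives the claim with $\delta=-\log_2(1-\varepsilon)$. ∎

### 5.3 The algorithm

Repeat the following round until it succeeds.

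1. Sample the band by Lemma 8.
2. Draw $U$ uniformly from $[0,1]$. Abandon the round unless the event
$$W=\{m-k+1\le\theta+U\le m\}$$
holds. (The variable $U$ serves only to simplify Section 5.5.)
3. Fill the cells outside the band with Poisson points. Abandon the round if $N>m$. Otherwise add $m-N$ independent uniform points of the rectangle.
4. If the spine is the leftmost longest increasing subsequence, output the permutation.

To prove exactness, consider a round in which step 1 is not conditioned on $G_w$. Given $S,T,U$ and $N\le m$, the final configuration has $m$ independent uniform free points. So step 4 succeeds with probability $A_m$, and its output is uniform on $\Omega_{n,k}$.

Success implies that $G_w$ held in step 1, because adding points keeps bad intervals bad. Conditioning on $G_w$ therefore does not change the law of the output. The actual round succeeds with probability
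$$\sigma=\frac{A_m\,\mathbf P(W,\ N\le m)}{\mathbf P(G_w)}\ge\frac{A_m\,\mathbf P(W)}{2\,\mathbf P(G_w)}.\tag{10}$$
The inequality holds because $\theta\le m$ on $W$, and a Poisson variable with integer mean $m$ has median $m$.

**Lemma 9.** We have

* (i) $\mathbf P(W\cap G)\le C A_m\mathbf P(W)$;
* (ii) $A_m\mathbf P(W)\ge c\,\mathbf P(G)\min(1,k^{3/2}/m)$.

We prove this in Section 5.4. By (9), (10) and (ii),
$$\sigma\ge c\min(1,k^{3/2}/m).$$
The rounds are independent, so steps 1 and 2 cost in total
$$\tilde O\big(k^{1+\delta}(1+mk^{-3/2})\big)\le\tilde O(k^{1+\delta}+m).$$
If $k\le n^{2/3}$, then $k^{1+\delta}\le n$. If $k>n^{2/3}$, then $\delta=O(n^{-1/3})$ and $k^\delta=O(1)$. In both cases the cost is $\tilde O(n)$.

By (9), (10) and (i), a round reaches step 3 with probability
$$\mathbf P(W\mid G_w)\le C\sigma+n^{-3}=O(\sigma).$$
So steps 3 and 4 run $O(1)$ times in expectation. In step 3 we generate a Poisson process on the whole rectangle and discard its points in the band. Since $\theta\le m$, and by (C3), each run costs $\tilde O(n)$. The total time is $\tilde O(n)$.

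### 5.4 Proof of Lemma 9

For $u>0$, put
$$g(u)=\sum_{j\ge0}e^{-u}\frac{u^j}{j!}A_j,$$
so that $\mathbf P(G\mid S,T)=g(\theta)$. Let $\mathbf Q_u$ be Plancherel measure with a $\mathrm{Poisson}(u)$ number of cells. By (7),
$$g(u)=k!^2u^{-k}\,\mathbf Q_u(\lambda_1=k).$$

**Step 1: Bessel functions.** We use the following classical facts [Wa]:
$$J_\nu(x)=\frac{(x/2)^\nu}{\nu!}\prod_i\Big(1-\frac{x^2}{j_{\nu,i}^2}\Big),\qquad j_{\nu,i}>\nu,\qquad\sum_ij_{\nu,i}^{-2}=\frac1{4(\nu+1)},$$
$$xJ_\nu'=\nu J_\nu-xJ_{\nu+1},\qquad x(J_\nu+J_{\nu+2})=2(\nu+1)J_{\nu+1},\qquad |J_\nu|\le1.$$
Let $0<u\le k^2/16$ and $x=2\sqrt u\le k/2$. For $\nu\ge k$ these facts give
$$b_\nu:=\frac{xJ_{\nu+1}(x)}{J_\nu(x)}=\sum_i\frac{2x^2}{j_{\nu,i}^2-x^2}\in\Big(0,\frac{2x^2}{3\nu}\Big].\tag{11}$$
In particular, $0<J_{\nu+1}/J_\nu\le1/3$ and $b_k\le3u/k$.

Put $F(u)=k!^2u^{-k}J_k(2\sqrt u)^2$. Then $-uF'(u)/F(u)=b_k$, which increases with $u$. Hence, on $(0,k^2/16]$,
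$$0\le-(\log F)'\le3/k,\qquad\text{and $\log F$ is a concave function of $\log u$.}\tag{12}$$

We also need the value of $b_k$. Put $b_*=k-\sqrt{k^2-x^2}$. Then
$$b_\nu=\frac{x^2}{2(\nu+1)-b_{\nu+1}},\qquad b_*=\frac{x^2}{2k-b_*},$$
and both denominators are at least $k$. So the bounded sequence $e_r=|b_{k+r}-b_*|$ satisfies $e_r\le(2r+2+e_{r+1})/4$. Iterating gives $e_0\le8/9$, and so
$$\big|b_k-k+\sqrt{k^2-4u}\,\big|\le1.\tag{13}$$

**Step 2: comparing $g$ with $F$.** By Borodin, Okounkov and Olshanski [BOO], under $\mathbf Q_u$ the set $\{\lambda_i-i\}$ is a determinantal process with kernel $\sum_{s\ge1}J_{y+s}(x)J_{y'+s}(x)$. Its one-point function is $q(y)=\sum_{\nu>y}J_\nu^2$. The kernel is real and symmetric, so the two-point function is at most $q(y)q(y')$.

The event $\lambda_1=k$ says that $k-1$ is the largest point. Therefore
$$q(k-1)\Big(1-\sum_{y\ge k}q(y)\Big)\le\mathbf Q_u(\lambda_1=k)\le q(k-1).$$
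By (11), $J_k^2\le q(k-1)\le\frac98J_k^2$ and $\sum_{y\ge k}q(y)\le\sum_{r\ge1}r9^{-r}<\frac12$. Thus
$$\tfrac12F(u)\le g(u)\le2F(u)\qquad(0<u\le k^2/16).\tag{14}$$

**Step 3: proof of (i).** Put $u=m+6\sqrt m\le k^2/16$. For $j<m$, the ratio of the $\mathrm{Poisson}(u)$ and $\mathrm{Poisson}(m)$ probabilities of $j$ is at most $e^{-6\sqrt m}(1+6/\sqrt m)^m$. This tends to $e^{-18}$, so it is at most $e^{-10}$ for large $n$. Since $A_j$ is nonincreasing,
$$g(u)\le e^{-10}g(m)+A_m.$$
By (12), (14) and $k\ge10\sqrt m$, we have $g(u)\ge\frac12e^{-1.8}F(m)$ and $g(m)\le2F(m)$. Hence
$$A_m\ge F(m)/20.\tag{15}$$
On $W$ we have $m-k\le\theta\le m$. So $g(\theta)\le2e^3F(m)\le CA_m$ there, which proves (i).

**Step 4: proof of (ii).** We have $\mathbf E\theta=z(k+1)^2\le k^2/32$. By (8) and Markov's inequality, $\mathbf P(\theta>k^2/16\mid G)\le1/2$.

Let $b\le3m/k$ be the value of $b_k$ at $u=m$. The concavity in (12) gives $F(u)\le F(m)(u/m)^{-b}$ on $(0,k^2/16]$. Put $Z=\mathbf E[(\theta/m)^{-b}]$. Then
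$$\mathbf P(G)\le2\,\mathbf E\big[g(\theta);\ \theta\le k^2/16\big]\le4F(m)Z.\tag{16}$$

Let $\mathbf P^*$ be $\mathbf P$ reweighted by $(\theta/m)^{-b}/Z$. Under $\mathbf P^*$, the variables $S$ and $T$ are independent $\mathrm{Gamma}(\kappa)$, where $\kappa=k+1-b$. Since $k/m\le1/2$, on $W$ we have $(\theta/m)^b\ge(1-k/m)^{3m/k}\ge1/64$. So
$$\mathbf P(W)\ge Z\,\mathbf P^*(W)/64.\tag{17}$$

By (13), $\kappa=\sqrt{k^2-4m}+O(1)$. Our choice of $z$ therefore gives $z\kappa^2=m(1+O(1/k))$.

By Chebyshev's inequality, $|T-\kappa|\le2\sqrt\kappa$ with $\mathbf P^*$-probability at least $3/4$. Fix such a $T$. The event $W$ holds whenever
$$\frac{m-k+1}{zT}\le S\le\frac{m-1}{zT}.$$
This interval has right endpoint $\kappa+O(\sqrt\kappa)$ and length at least $ck^2/m$. By Stirling's formula, the $\mathrm{Gamma}(\kappa)$ density is at least $c/\sqrt\kappa$ within distance $O(\sqrt\kappa)$ of $\kappa$. Therefore
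$$\mathbf P^*(W)\ge c\min(1,k^{3/2}/m).$$
Together with (15), (16) and (17), this proves (ii). ∎

### 5.5 Implementation with random bits

For each free point we store only its cell and its ranks within its column and its row. A new point is inserted at independent uniform ranks, using balanced search trees. This has the correct law, because all earlier conditioning depends on the old points only through their cells and relative orders.

The remaining real variables are uniform or exponential. We generate them exactly and reveal their digits only when needed. For exponential variables, von Neumann's method takes constant expected time and leaves a finite prefix followed by independent fair bits [K].

These variables enter three kinds of comparison:

* Poisson counts, found by comparing sums of fresh exponentials with $zX_iY_j$ or with $\theta$;
* the test of $W$;
* the choice of a point's column, found by locating a fresh uniform variable among the ratios $(X_0+\dots+X_i)/S$, and likewise its row.

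In each case a fresh variable with density at most one is compared with at most $n$ thresholds determined by earlier variables. It lies within $2^{-t}$ of a threshold with probability $O(n2^{-t})$.

The thresholds can be computed to $t$ bits from $t+O(\log(n+B))$ digits of the variables involved, where $B$ is the largest of these variables. For the ratios, this uses that $ST\ge1$ on $W$. By (8), the $X_i$ and $Y_j$ keep their exponential tails throughout the recursion.

Begin each comparison with $t=\lceil C\log_2 n\rceil$, storing the partial sums at this precision. The cost is $\tilde O(1)$ per operation. If a comparison is undecided, double $t$ and recompute, at cost polynomial in $n$ and $t$. For large $C$, the expected extra cost is $O(1)$ per comparison. Every decision agrees with the decision on the exact real numbers. So the output is exactly uniform, and the expected time on the word RAM is $\tilde O(n)$. This completes the proof of Theorem 1. ∎
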